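\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\va}{Var}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}

\title{Dimensional variance inequalities of Brascamp--Lieb type:\\
the full range of parameters and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Nguyen's dimensional variance inequalities for the convex measures
$\varphi^{-\beta}dx$ on $\R^n$ by adding a free parameter to the $L^2$-method.
We find the exact range of exponents in which such an inequality can hold. The
best constant is computed on a region strictly larger than Nguyen's, and up to a
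factor depending only on $n$ in the whole range. In particular, the sharp constant
in the weighted Brascamp--Lieb inequality is $\min\{\beta-1,n(\beta-n)\}$ for every
$\beta>n$.
\end{abstract}

\section{Introduction}

Our subject is a family of variance inequalities that grew out of the local form
of the dimensional Pr\'ekopa theorem:
\begin{equation}\label{eq:ab}
a\va_{\mu_\beta}(f)\le \E(f)+b\,\mu_\beta(f)^2,\qquad
\E(f):=\int_\Omega\langle (D^2\varphi)^{-1}\nabla g,\nabla g\rangle\,
\varphi^{2r-1}\,d\mu_\beta ,
\end{equation}
where $g=f\varphi^{1-r}$. Throughout, $n\ge2$, $\varphi$ is a positive $C^2$ convex
function on an open convex set $\Omega\subseteq\R^n$, $\mu_\beta$ is a probability
measure proportional to $\varphi^{-\beta}dx$, the function $f\in L^2(\mu_\beta)$ is
locally Lipschitz, and $\mu_\beta(f)=\int f\,d\mu_\beta$. For a possibly singular
matrix $H\ge0$ we set
$\langle H^{-1}v,v\rangle=\sup_w\,(2\langle v,w\rangle-\langle Hw,w\rangle)$.
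Given $n,\beta,r$, we call $(a,b)\in\R^2$ \emph{admissible} if \eqref{eq:ab} holds
for all such $\Omega,\varphi,f$.

For $\beta>n$ put
\[
A(n,\beta,t)=\frac{\beta-n}{n}-\frac{(n-1)t^2}{n(\beta-2t)},\qquad
t_\pm=\frac{n-\beta\pm\sqrt{n(\beta-n)(\beta-1)}}{n-1},
\]
so that $t_-<0<t_+$ are the roots of $(\beta-n)(\beta-2t)=(n-1)t^2$. The main
theorem of Nguyen~\cite{Ng} states that
$\big(\beta-2r+1,\,(1-r)^2/A(n,\beta,r)\big)$ is admissible if
$\beta>r+(n+\sqrt{n^2+4(r^2-r)n})/2$, that is, if $\beta>n$ and $t_-<r<t_+$. Our
first two theorems move this restriction from $r$ to a free parameter $t$. The
choice $t=r$ gives back Theorems~1 and~2 of~\cite{Ng}.

\begin{theorem}\label{th:convex}
Let $\beta>n$, $r\in\R$ and $t_-<t<t_+$. Then $\beta-2t>n-1$, and with
\[
a(t):=\beta-2r+1-\frac{(n-1)(r-t)^2}{\beta-2t-n+1}
\]
we have, for all $\Omega,\varphi,f$ as above,
\begin{equation}\label{eq:main}
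a(t)\va_{\mu_\beta}(f)\le\E(f)+\frac{(1-r)^2}{A(n,\beta,t)}\,\mu_\beta(f)^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:concave}
Let $\beta>-1$ and $r\in\R$, and let $t$ satisfy $\beta+2t>0$ and
$B:=\frac{\beta+n}{n}-\frac{(n-1)t^2}{n(\beta+2t)}>0$. Let $\varphi$ be a positive
$C^2$ concave function on a bounded open convex set $\Omega$, and let $\nu_\beta$
be the probability measure proportional to $\varphi^\beta dx$. If
$f\in L^2(\nu_\beta)$ is locally Lipschitz and $g=f\varphi^{1-r}$, then
\begin{multline*}
\Big(\beta+2r-1-\frac{(n-1)(r-t)^2}{\beta+2t+n-1}\Big)\va_{\nu_\beta}(f)\\
\le\int_\Omega\langle(-D^2\varphi)^{-1}\nabla g,\nabla g\rangle\,\varphi^{2r-1}d\nu_\beta
+\frac{(1-r)^2}{B}\,\nu_\beta(f)^2 .
\end{multline*}
\end{theorem}

For an explicit set of parameters with $t\ne r$, equality in \eqref{eq:main} is
attained by a potential $(1+tx_1^m)^{1/t}$ on a cone
(Proposition~\ref{pr:equality}).

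We next determine how far \eqref{eq:ab} can be extended. We use the notation
\[
s=1-r,\qquad q=\beta+1-r,\qquad p=\beta+2-2r,
\]
and we let $\Lambda=\Lambda(n,\beta,r)\ge0$ be the largest constant such that
$\Lambda\va_{\mu_\beta}(f)\le\E(f)$ for all $\Omega,\varphi,f$ with
$\mu_\beta(f)=0$. Every admissible pair satisfies $a\le\Lambda$.

\begin{theorem}\label{th:range}
Let $\beta,r\in\R$. An admissible pair with $a>0$ exists if and only if
\begin{equation}\label{eq:range}
\beta>n\qquad\text{and}\qquad \beta>n+2r-2 .
\end{equation}
In this range, with constants $c_n,C_n>0$ depending only on $n$,
\begin{equation}\label{eq:order}
c_n\,\frac{p-n}{M^{n-1}}\le\Lambda\le C_n\,\frac{p-n}{M^{n-1}},\qquad
M:=\max\Big\{\frac p\beta,\frac\beta p\Big\},
\end{equation}
and the following inequality holds, with both constants optimal:
\begin{equation}\label{eq:sqrt}
\sqrt{\va_{\mu_\beta}(f)}\le\sqrt{\E(f)/\Lambda}+\sqrt{R-1}\;|\mu_\beta(f)|,
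\qquad R:=\prod_{i=1}^n\frac{(q-i)^2}{(\beta-i)(p-i)} .
\end{equation}
For $0<a<\Lambda$, the least $b$ such that $(a,b)$ is admissible lies between
$a(R-1)$ and $a(R-1)/(1-a/\Lambda)$.
\end{theorem}

Thus $\Lambda$ is the supremum of the constants $a$ that can appear in
\eqref{eq:ab}. To state its exact values, put
$r_\pm=t_\pm+t_\pm(1-t_\pm)/(\beta-t_\pm)$, except that $r_+=t_++1$ when
$t_+\ge1$ (equivalently, when $\beta\ge n+1$). Then $r_-<t_-<t_+<r_+$.

\begin{theorem}\label{th:sharp}
Assume \eqref{eq:range}. Then
\begin{equation}\label{eq:table}
\Lambda=\begin{cases}
\beta-2r+1&\text{if } t_-\le r\le t_+,\\
n(\beta-2r+2-n)&\text{if } q-n\le t_+,\\
a(t_+)&\text{if } t_+<r\le r_+\text{ and } q-n>t_+,\\
a(t_-)&\text{if } r_-\le r<t_- .
\end{cases}
\end{equation}
Moreover, $(\beta-2r+1,b)$ is admissible if and only if either $t_-<r<t_+$ and
$b\ge(1-r)^2/A(n,\beta,r)$, or $(\beta,r)=(n+1,1)$ and $b\ge0$.
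\end{theorem}

So, apart from one endpoint, the coefficient $\beta-2r+1$ has to change once we
leave the range of~\cite{Ng}. Outside the four cases of \eqref{eq:table} we do not
obtain the exact value of $\Lambda$, only its order \eqref{eq:order}. For $r=1$,
the weighted Brascamp--Lieb inequality, the answer is complete.

\begin{corollary}\label{co:BL}
For every $\beta>n$,
\begin{equation}\label{eq:BL}
\min\{\beta-1,\,n(\beta-n)\}\,\va_{\mu_\beta}(f)\le
\int_\Omega\langle(D^2\varphi)^{-1}\nabla f,\nabla f\rangle\,\varphi\,d\mu_\beta ,
\end{equation}
and the constant is optimal. For $\beta\le n$ no positive constant is possible.
\end{corollary}

Let us place these results among earlier ones. The variance inequality of Brascamp
and Lieb~\cite{BrL} concerns log-concave measures. Its dimensional version, the
case $r=t=0$ of \eqref{eq:main}, is due to Bobkov and Ledoux~\cite{BoL}.
Nguyen~\cite{Ng} proved the case $t=r$, and hence \eqref{eq:BL} for $\beta\ge n+1$.
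Kolesnikov and Milman~\cite{KM} proved a Brascamp--Lieb inequality on weighted
manifolds of negative generalized dimension. In $\R^n$ it is the case $r=1$, $t=0$
of \eqref{eq:main}, that is, \eqref{eq:BL} for all $\beta>n$ with the smaller
constant $\beta(\beta-n)/(\beta-n+1)$. As far as we know, this was the best
available bound for $n<\beta<n+1$. Theorem~\ref{th:convex} contains these three
Euclidean inequalities. Other extensions use additional assumptions, such as
two-sided bounds on $D^2\varphi$ in Huguet's work~\cite{Hu} on $\beta\le n+1$, or
central symmetry in~\cite{CE,Ko}.

The proof of Theorems~\ref{th:convex} and~\ref{th:concave} follows Nguyen's version
of H\"ormander's $L^2$-method~\cite{Ho,Co}. What changes is that the exponent in the
elliptic operator is no longer tied to the exponent in $g=f\varphi^{1-r}$.
Auxiliary weights play a related role in the intertwining method of~\cite{ABJ}.
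For Theorem~\ref{th:range} we also use the sharp reverse H\"older inequality of
Fradelizi, Li and Madiman~\cite{FLM}, which builds on Borell~\cite{Bor}. The mere
existence of an admissible pair with $a>0$ under \eqref{eq:range} could be deduced
by combining \cite{KM} and~\cite{FLM}. To reach the correct order \eqref{eq:order}
we add a symmetrization, based on the second variation of the volume of sublevel
sets. Such variations were recently used for even potentials by
Kolesnikov~\cite{Ko}.

Section~2 contains the $L^2$ argument. Theorem~\ref{th:sharp} and
Corollary~\ref{co:BL} are proved in Section~3, and Theorem~\ref{th:range} in
Section~4. Section~5 gives the full range in the concave case and describes what
remains open.

\section{The $L^2$-proof of Theorems \ref{th:convex} and \ref{th:concave}}

Write $\Gamma(g)=\langle(D^2\varphi)^{-1}\nabla g,\nabla g\rangle$,
$Z_\sigma=\int_\Omega\varphi^{-\sigma}dx$ and
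$d\mu_\sigma=Z_\sigma^{-1}\varphi^{-\sigma}dx$. Then $2q=\beta+p$ and
\begin{equation}\label{eq:dict}
Z_\beta\,\mu_\beta(f)=\int g\varphi^{-q},\qquad
Z_\beta\,\mu_\beta(f^2)=\int g^2\varphi^{-p},\qquad
Z_\beta\,\E(f)=\int\Gamma(g)\varphi^{1-p}.
\end{equation}

We call the data \emph{regular} if $\Omega$ is bounded with smooth boundary,
$\varphi,g\in C^\infty(\overline\Omega)$, and $\varphi>0$, $D^2\varphi>0$ on
$\overline\Omega$. It suffices to prove our inequalities for regular data. Indeed,
exhaust $\Omega$ by smooth, relatively compact convex domains. The integrals
\eqref{eq:dict} and $Z_\beta$ converge. On each such domain keep $g$ fixed, and
replace $\varphi$ by the sum of $\varepsilon|x|^2$ and a mollification of
$\varphi$, so fine that the new Hessian exceeds $D^2\varphi$. This does not increase
$\Gamma(g)$ and changes $\varphi$ uniformly little. Finally, mollify $g$. The
condition $\mu_\beta(f)=0$ is restored at each step by subtracting from $g$ a
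constant that tends to $0$, and Fatou's lemma applies.

For $t\in[t_-,t_+]$ we have $\gamma:=\beta-2t>0$. Put $A=A(n,\beta,t)\ge0$ and
\[
\alpha=\frac{n-1}{n\gamma},\qquad
\eta=1-\alpha(\gamma+t)=\frac{\gamma-(n-1)t}{n\gamma},\qquad
\delta=\frac{\gamma-n+1}{n\gamma}.
\]
Expanding, with $n\gamma A=\gamma(\gamma+2t-n)-(n-1)t^2$, one finds
\begin{equation}\label{eq:alg}
A=\eta(\gamma+t)+t-1,\qquad \delta=\alpha A+\eta^2 .
\end{equation}
Hence $\delta>0$, unless $A=\eta=0$, which means $t=t_+=1$ and $\beta=n+1$.
Moreover, $n\gamma(A+2\eta s-\alpha s^2)=\gamma(\gamma+2(s+t)-n)-(n-1)(s+t)^2$.
Substituting $s+t=1-(r-t)$ gives, for $\delta\neq0$,
\begin{equation}\label{eq:at}
a(t)=\frac{A+2\eta s-\alpha s^2}{\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Take regular data and set $c=\mu_\beta(f)$, $F=f-c$. Since
$\int F\varphi^{-\beta}=0$, the classical Neumann problem
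\[
\dv(\varphi^{t-\beta}\nabla u)=F\varphi^{-\beta}\ \text{ in }\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega
\]
has a solution $u\in C^\infty(\overline\Omega)$. Define
\[
z=\varphi^t\Delta u,\qquad y=\varphi^{t-1}\langle\nabla\varphi,\nabla u\rangle,
\qquad H=\int\varphi^{2t-1}\langle D^2\varphi\nabla u,\nabla u\rangle\,d\mu_\beta .
\]
The equation reads $F=z-(\gamma+t)y$. For any smooth $W$,
\begin{multline}\label{eq:reilly}
\dv\big(W(\Delta u\,\nabla u-D^2u\nabla u)+\langle\nabla W,\nabla u\rangle\nabla u\big)\\
=W\big((\Delta u)^2-\|D^2u\|_{HS}^2\big)+2\Delta u\,\langle\nabla W,\nabla u\rangle
+\langle D^2W\nabla u,\nabla u\rangle .
\end{multline}
Choose $W=\varphi^{-\gamma}$. On $\partial\Omega$ the normal component of the vector
field is $-W\langle D^2u\nabla u,\nu\rangle=W\,\mathrm{II}(\nabla u,\nabla u)\ge0$,
where $\mathrm{II}$ is the second fundamental form. Integrating \eqref{eq:reilly}
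and using $\|D^2u\|_{HS}^2\ge(\Delta u)^2/n$, we get
\[
\gamma H\le\int\Big(\frac{n-1}{n}z^2-2\gamma zy+\gamma(\gamma+1)y^2\Big)d\mu_\beta .
\]
Divide by $\gamma$, substitute $z=F+(\gamma+t)y$ and use \eqref{eq:alg}:
\begin{equation}\label{eq:H}
H\le\int(\alpha F^2-2\eta Fy-Ay^2)\,d\mu_\beta .
\end{equation}

We now dualize. Let
\begin{equation}\label{eq:kappa}
\kappa=\frac{A+\eta s}{\delta},\qquad w=-\kappa\,\varphi^{t-r}\nabla u ,
\end{equation}
and recall that
\begin{equation}\label{eq:dual}
\Gamma(g)\ge2\langle\nabla g,w\rangle-\langle D^2\varphi\,w,w\rangle .
\end{equation}
We have $\varphi^{r-1}\nabla g=\nabla f+sf\nabla\varphi/\varphi$, and integration by
parts gives
$\int\varphi^t\langle\nabla f,\nabla u\rangle\,d\mu_\beta=-\int F^2d\mu_\beta$.
Therefore, by \eqref{eq:dual} and \eqref{eq:H},
\begin{align}
\E(f)&\ge2\kappa\int(F^2-sfy)\,d\mu_\beta-\kappa^2H\notag\\
&\ge\int\Big((2\kappa-\alpha\kappa^2)F^2+2\kappa y\big((\eta\kappa-s)F-sc\big)
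+A\kappa^2y^2\Big)d\mu_\beta .\label{eq:before}
\end{align}
Complete the square in $\kappa y$ and use
\begin{equation}\label{eq:square}
A^{-1}\big(A\kappa y+(\eta\kappa-s)F-sc\big)^2\ge0 .
\end{equation}
Since $F$ has mean zero, what remains is
\[
\E(f)\ge\Big(2\kappa-\alpha\kappa^2-\frac{(\eta\kappa-s)^2}{A}\Big)
\va_{\mu_\beta}(f)-\frac{s^2c^2}{A}.
\]
By \eqref{eq:alg}, \eqref{eq:kappa} and \eqref{eq:at}, the coefficient of the
variance is
\[
\frac{2\kappa(A+\eta s)-\delta\kappa^2-s^2}{A}
=\frac{(A+\eta s)^2-\delta s^2}{A\delta}=a(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concave}]
Approximate as before, now subtracting $\varepsilon|x|^2$, so that $D^2\varphi<0$.
Repeat the proof with $-\beta$ in place of $\beta$. Then $\gamma=-\beta-2t<0$,
$A=-B<0$ and $\delta>0$. The algebraic identities and the bound on $\gamma H$ are
unchanged, while each of \eqref{eq:H}, \eqref{eq:dual} and \eqref{eq:square} is
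reversed. So \eqref{eq:main}, written for $-\beta$, is reversed. Multiplying it by
$-1$ gives the claim.
\end{proof}

\section{Weighted Brascamp--Lieb inequalities and sharp constants}

Most of our examples are \emph{one-variable data}. This means that
$\Omega=\{x_1\in I,\ |x_i|<x_1/2\text{ for }i\ge2\}$ for an open interval
$I\subseteq(0,\infty)$, and that $\varphi$ and $g$ depend only on $x_1$, which we
then denote by $x$. Integrals over $\Omega$ become integrals over $I$ against
$x^{n-1}dx$, and $\Gamma(g)=g'^2/\varphi''$.

\begin{lemma}\label{le:upper}
If $p\le n$, then $\Lambda=0$. If $\beta,p>n$, then
$\Lambda\le\min\{p-1,n(p-n)\}$.
\end{lemma}

\begin{proof}
Let $k\notin[0,1]$, $I=(1,e^N)$, $\varphi=x^k$ and
$g=x^{(kp-n)/2}\chi(N^{-1}\log x)$. Here $\chi(v)$ is a nonzero combination of
$\sin\pi v$ and $\sin2\pi v$, chosen so that $\mu_\beta(f)=0$. By \eqref{eq:dict},
\[
\Lambda\int_0^1\chi^2\le\frac1{k(k-1)}\int_0^1
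\Big(\frac{kp-n}2\chi+\frac{\chi'}N\Big)^2
\le\frac{(kp-n)^2+16\pi^2N^{-2}}{4k(k-1)}\int_0^1\chi^2 .
\]
Thus $\Lambda\le(kp-n)^2/(4k(k-1))$. If $p\le n$ this gives $\Lambda=0$: let
$k\downarrow1$ if $p=n$, let $k\to\infty$ if $p=0$, and take $k=n/p$ otherwise. If
$n<p<n+1$, the choice $k=n/(2n-p)$ gives $\Lambda\le n(p-n)$.

The bound $\Lambda\le p-1$ comes, as in~\cite{Ng}, from $\varphi=1+|x|^2$ and
$g=x_1$ on $\R^n$, for which
$\frac12\int\varphi^{1-p}=(p-1)\int x_1^2\varphi^{-p}$. Finally,
$p-1\le n(p-n)$ when $p\ge n+1$.
\end{proof}

We now exhibit extremal functions for Theorem~\ref{th:convex}, in the notation of
Section~2.

\begin{proposition}\label{pr:equality}
Let $\beta>n$, $r\ne1$ and $t\in[t_-,t_+]\setminus\{0,r\}$, with $\delta>0$. Put
\[
\theta=\frac{n-1}{\gamma},\qquad \omega=\frac{(1-\theta)t}{r-t},\qquad
m=\theta t+\omega,
\]
and assume that $m\ge\max\{1,t\}$ and $m\gamma>nt$. On $I=\{x>0:1+tx^m>0\}$ define
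\[
\varphi=(1+tx^m)^{1/t},\qquad f=\kappa\Big(\frac{1-\theta t}{s}-\omega x^m\Big).
\]
Then $\varphi$ is convex, and $f\in L^2(\mu_\beta)$ is not constant. If $A>0$, then
$\mu_\beta(f)\ne0$ and \eqref{eq:main} is an equality. If $A=0$, then
$\mu_\beta(f)=0$ and $\E(f)=a(t)\va_{\mu_\beta}(f)$.
\end{proposition}

\begin{proof}
Note that $n\eta=1-\theta t$ and $n\delta=1-\theta$. We have
\begin{equation}\label{eq:m}
m-t=(s+t)\omega,\qquad(\gamma+t)m-nt=\kappa\omega .
\end{equation}
The first identity follows from $(1-\theta)t=(r-t)\omega$. In the second, the left
side is $(\gamma+t)\omega-n\eta t=\omega\big(\gamma+t-(r-t)\eta/\delta\big)$, and
\eqref{eq:alg} gives $\delta(\gamma+t)=(1-\eta)A+\eta(A+1-t)=A+\eta(1-t)$.

With $\xi=x^m$ one computes
\begin{equation}\label{eq:derivatives}
\frac{x\varphi'}{\varphi}=\frac{m\xi}{1+t\xi},\qquad
\varphi^{t-1}x^2\varphi''=\frac{m\xi}{1+t\xi}\big(m-1+(m-t)\xi\big)\ge0 .
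\end{equation}
We follow the proof of Theorem~\ref{th:convex} with
$u=\frac12(x_1^2+\dots+x_n^2)$. Then $z=n(1+t\xi)$, $y=m\xi$, and by \eqref{eq:m}
\[
F:=\varphi^\beta\dv(\varphi^{t-\beta}\nabla u)=z-(\gamma+t)y=n-\kappa\omega\xi .
\]
The divergence theorem is applied to $\varphi^{t-\beta}\nabla u$, to
$f\varphi^{t-\beta}\nabla u$, and to the field in \eqref{eq:reilly}, which equals
$\big((n-1)\varphi^{-\gamma}-\gamma m\xi\varphi^{t-\beta}\big)\nabla u$. All three
are tangent to the sides of the cone, and their flux through the section
$\{x_1=x\}$ is $O(x^n)$ as $x\to0$. If $t>0$, the flux is $O(x^{n-m\gamma/t})\to0$
as $x\to\infty$, and all integrands (with respect to Lebesgue measure) are
$O(\varphi^{-\gamma})$, hence integrable. If $t<0$, then $I$ and the integrands are
bounded, and the flux tends to $0$ at the right end of $I$, where
$\varphi\to\infty$. So there are no boundary terms.

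In particular $F$ has mean zero, which forces $\kappa\ne0$. As $f-F$ is constant,
it equals $c=\mu_\beta(f)$. Since $D^2u$ is the identity, \eqref{eq:H} is an
equality. By \eqref{eq:m} and \eqref{eq:derivatives},
\[
xf'+sf\,\frac{x\varphi'}{\varphi}
=\frac{\kappa m\xi}{1+t\xi}\big(1-\theta t-\omega-(s+t)\omega\xi\big)
=-\kappa\varphi^{t-1}x^2\varphi'' .
\]
This says that $\nabla g=D^2\varphi\,w$, so \eqref{eq:dual} and \eqref{eq:before}
are equalities. Finally, \eqref{eq:alg} and \eqref{eq:m} give
$Ay+\eta F=(t-1)y+\eta z=1-\theta t-s\omega\xi=sf/\kappa$, that is,
\[
A\kappa y+(\eta\kappa-s)F-sc=0 .
\]
Taking the mean, $sc=A\kappa\,\mu_\beta(y)$. If $A>0$, then $c\ne0$ and
\eqref{eq:square} is an equality. If $A=0$, then $c=0$, $\delta=\eta^2$ and
$\kappa=s/\eta$, so that $2\kappa-\alpha\kappa^2=a(t)$ by \eqref{eq:at}, and
\eqref{eq:before} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
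By Theorem~\ref{th:convex} and continuity, $\Lambda\ge a(t)$ for every
$t\in[t_-,t_+]$ with $\delta>0$. Put $\tau=q-n>0$. Then $a(r)=p-1$, and
$a(\tau)=n(p-n)$ because $r-\tau=\beta-2\tau-n+1=n+1-p$. With
Lemma~\ref{le:upper}, this proves the first two lines of \eqref{eq:table}, unless
$\delta=0$ at the chosen point. That happens only for $(\beta,r)=(n+1,1)$, where
$a(t)=n-\frac12(n-1)(1-t)$ tends to the required value $n$ as $t\uparrow1$.

For the last two lines it suffices to check the hypotheses of
Proposition~\ref{pr:equality} at $t=t_\pm$. We first observe that
\begin{equation}\label{eq:small}
n<p\le q\le n+1\quad\Longrightarrow\quad\tau\le t_+
\quad\Longrightarrow\quad\Lambda=n(p-n),
\end{equation}
since then $\tau\le1$ and
$(\beta-n)(\beta-2\tau)\ge\tau(2n-p)\ge(n-1)\tau^2$.

In the fourth line $t<0$ and $r<0$, so $r\ne1$ and $\delta>0$, and $m\gamma>nt$
will follow from $m\ge1$. In the third line, $r=1$ would give $\beta<n+1$ and
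hence $\tau\le t_+$ by \eqref{eq:small}, while $\delta=0$ would give
$\tau=2-r<t_+$. Both are excluded. Also
\[
\frac{m\gamma}{t}=n-1+\frac{\gamma-n+1}{r-t}=n+\frac{\tau-t}{r-t}>n .
\]
It remains to see that $m\ge\max\{1,t\}$. In both lines $(r-t)/t>0$. If $t\ge1$,
then $m\ge t$ means $r-t\le1$. If $t<1$, then $A=0$ and \eqref{eq:alg} give
$\delta=\eta^2$ and $\eta=(1-t)/(\beta-t)>0$, so $m\ge1$ means
$(r-t)/t\le\delta/\eta=\eta$. These are the conditions that define $r_\pm$.

We turn to the last assertion. Its conditions are sufficient, by
Theorem~\ref{th:convex} with $t=r$, or with $t\uparrow1$ in the exceptional case.
Conversely, let $(p-1,b)$ be admissible. Take $I=(0,\infty)$, $\varphi=1+x^k$ with
$k$ large, and $\psi=x\varphi'-\varphi$. By \eqref{eq:dict},
\[
Q(g,g)\le\frac{p-1+b}{Z_\beta}\Big(\int_Ig\varphi^{-q}x^{n-1}\Big)^2,\quad
Q(g,h):=\int_I\Big((p-1)gh-\frac{\varphi g'h'}{\varphi''}\Big)\varphi^{-p}x^{n-1}.
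\]
Since $\psi'=x\varphi''$ and $p>2$, integration by parts gives, for
$h\in\{1,\psi\}$, fixed $\sigma>1$ and large $k$,
\[
Q(\psi,h)=(n+1-p)\int_Ih\varphi^{1-p}x^{n-1},\qquad
\int_I\psi\varphi^{-\sigma}x^{n-1}=\Big(\frac n{\sigma-1}-1\Big)Z_{\sigma-1}.
\]
As $k\to\infty$, $Z_\sigma\to1/n$ for every $\sigma>0$. So
$h=(q-1)\psi+q-1-n$ satisfies $\int_Ih\varphi^{-q}x^{n-1}\to0$, $Q(1,h)\to-s$ and
\[
Q(h,h)\to\frac{(n-1)(q-1)^2}{p-2}-2n(q-1)+n(p-1)=-nA(n,\beta,r).
\]
Testing with $g=c+vh$ gives $bc^2+2ns\,cv+n^2A(n,\beta,r)v^2\ge0$ for all real
$c,v$. Hence $b\ge0$, $A(n,\beta,r)\ge0$ and $bA(n,\beta,r)\ge s^2$. As
$\beta-2r=p-2>0$, these are the stated conditions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:BL}]
For $r=1$ we have $p=q=\beta$, and adding a constant to $f$ does not change
$\E(f)$. So $\Lambda$ is the best constant in \eqref{eq:BL}. Use the first line of
\eqref{eq:table} if $\beta\ge n+1$, \eqref{eq:small} if $n<\beta<n+1$, and
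Lemma~\ref{le:upper} if $\beta\le n$.
\end{proof}

\section{Reverse H\"older inequalities and the full range of parameters}

In this section we prove Theorem~\ref{th:range}. Condition \eqref{eq:range} says
that $\beta,p>n$. The symbols $\lesssim$ and $\gtrsim$ hide positive factors that
depend only on $n$. Put $\Pi(\sigma)=\prod_{i=1}^n(\sigma-i)$. By
\cite[Theorem~3.1]{FLM}, if $\varphi$ is positive and convex and $1/\varphi$ is
integrable on $\Omega$ (as it is for regular data), then
\begin{equation}\label{eq:FLM}
\sigma\mapsto\Pi(\sigma)Z_\sigma\quad\text{is log-concave on }(n,\infty).
\end{equation}
Our second tool is a symmetrization.

\begin{lemma}\label{le:sym}
Let $\Omega$ be bounded and $g\in C^\infty(\overline\Omega)$. Let
$\varphi\in C^\infty(\Omega)$ satisfy $D^2\varphi>0$, $\min\varphi=1$, and
$\varphi\to\infty$ at $\partial\Omega$. There are smooth one-variable data
$\tilde\varphi,\tilde g$ on an interval $(0,L)$, with $\tilde g$ bounded and
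$\tilde\varphi$ convex and strictly increasing from $1$ to $\infty$, for which
$Z_\sigma$ and $\int g\varphi^{-\sigma}$ are unchanged for all $\sigma>0$, and
such that, for $p>1$,
\begin{equation}\label{eq:sym}
\int_0^L\frac{\tilde g'^2}{\tilde\varphi''}\,\tilde\varphi^{1-p}x^{n-1}+(p-1)S
\le\int_\Omega\Gamma(g)\varphi^{1-p},
\end{equation}
where $S:=\int_\Omega g^2\varphi^{-p}-\int_0^L\tilde g^2\tilde\varphi^{-p}x^{n-1}\ge0$.
\end{lemma}

\begin{proof}
For $\ell>1$ write
$[h](\ell)=\int_{\{\varphi=\ell\}}h\,|\nabla\varphi|^{-1}d\mathcal H^{n-1}$, and put
$G=[g]/[1]$ and $v=[g^2]-[g]^2/[1]\ge0$. Fix $\zeta>0$ and a compact sublevel set
$K=\{\varphi\le\ell_1\}$. The function
\[
\varphi_\varepsilon(x)=\varphi(x)+\varepsilon g(x)
+\tfrac12\varepsilon^2\big(\Gamma(g)(x)+\zeta\big)
\]
has a positive definite Hessian in $(\varepsilon,x)$ on $\{0\}\times K$, so it is
jointly convex for $x\in K$ and small $\varepsilon$. Let
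$V(\varepsilon,\ell)=|\{x\in K:\varphi_\varepsilon(x)<\ell\}|$. By the
Brunn--Minkowski inequality, $\rho=(nV)^{1/n}$ is concave where it is positive. It
is smooth near $(0,\ell)$ for $1<\ell<\ell_1$, and at $\varepsilon=0$
\[
V_\ell=[1],\qquad V_\varepsilon=-[g],\qquad
V_{\varepsilon\varepsilon}=[g^2]'-[\Gamma(g)+\zeta].
\]
(Differentiate $\int_K\Psi(\varphi_\varepsilon)\,dx$, for smooth $\Psi$ with
$\Psi'$ supported in $(1,\ell_1)$, and use the coarea formula.) Thus
$\rho_\varepsilon=-G\rho'$, where primes denote derivatives in $\ell$. Also
$v'=[g^2]'-2G[g]'+G^2[1]'$. So the Hessian of $\rho$ at $(0,\ell)$, in the basis
$(0,1)$, $(1,G(\ell))$, is
\[
\begin{pmatrix}\rho''&-G'\rho'\\
-G'\rho'&\rho^{1-n}\big(v'-[\Gamma(g)+\zeta]\big)\end{pmatrix}\le0 .
\]
Letting $\zeta\to0$ we get, for all $\ell>1$ and with the convention $0/0=0$,
\begin{equation}\label{eq:level}
\frac{G'^2\rho'^2\rho^{n-1}}{-\rho''}\le[\Gamma(g)]-v' .
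\end{equation}

Let $\tilde\varphi$ be the inverse of $\rho(0,\cdot)$ and
$\tilde g=G\circ\tilde\varphi$. Under $x=\rho(0,\ell)$ we have
$x^{n-1}dx=[1]\,d\ell$. This gives the equality of the integrals and
$S=\int_1^\infty v\ell^{-p}d\ell$. The left side of \eqref{eq:level}, multiplied by
$d\ell$, equals $(\tilde g'^2/\tilde\varphi'')\,x^{n-1}dx$. Integrate
\eqref{eq:level} against $\ell^{1-p}$ over compact subintervals of $(1,\infty)$,
and integrate $-v'\ell^{1-p}$ by parts. The boundary term at the right end is
nonpositive. The one at the left end tends to $0$ as $\ell\downarrow1$, since
$[1]=O((\ell-1)^{n/2-1})$ stays bounded and the oscillation of $g$ on
$\{\varphi=\ell\}$ tends to $0$. This proves \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:order}]
Take regular data, normalized by $\min\varphi=1$, and let
$J=\int\Gamma(g)\varphi\,d\mu_p$. By \eqref{eq:dict}, $\Lambda$ is the best
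constant in
\begin{equation}\label{eq:split}
\Lambda\Big(\va_{\mu_p}(g)+\big(\mu_q(g)-\mu_p(g)\big)^2\Big)\le J .
\end{equation}
Corollary~\ref{co:BL} gives $\va_{\mu_p}(g)\le J/(p-n)$, so it is enough to show
that
\begin{equation}\label{eq:goal}
\big(\mu_q(g)-\mu_p(g)\big)^2\lesssim\frac{M^{n-1}}{p-n}\,J .
\end{equation}

\emph{Case 1: $0\le s\le1$.} Here $s^2\le p-n$, and Theorem~\ref{th:convex} gives
directly
\[
\Lambda\ge a(0)=\frac{\beta(p-n)-(n-1)s^2}{\beta-n+1}\ge p-n .
\]

\emph{Case 2: $s<0$.} Here $p<q<\beta$. Let $\sigma_0=\max\{p,\min\{q,n+1\}\}$. If
$\sigma_0>p$, apply \eqref{eq:small} and \eqref{eq:split} with the exponents
$(\beta,q,p)$ replaced by $(2\sigma_0-p,\sigma_0,p)$. This gives
$(\mu_{\sigma_0}(g)-\mu_p(g))^2\le J/(p-n)$.

If $\sigma_0<q$, then $\sigma_0\ge n+1$, and we pass from $\sigma_0$ to $q$ along
$\sigma_j=\min\{2^j\sigma_0,q\}$. The function $\log(\Pi(\sigma)Z_\sigma)$ is
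concave by \eqref{eq:FLM}, and it is $o(\sigma)$ at infinity because
$\min\varphi=1$. Hence it is nondecreasing. For consecutive terms
$\sigma<\sigma'\le2\sigma$, the bound $\varphi\ge1$ and Corollary~\ref{co:BL} give
\[
\big(\mu_{\sigma'}(g)-\mu_\sigma(g)\big)^2
\le\frac{Z_\sigma}{Z_{\sigma'}}\va_{\mu_\sigma}(g)
\le\frac{Z_p}{Z_{\sigma'}}\,\frac{J}{\sigma-1}
\le\frac{\Pi(\sigma')}{\Pi(p)}\,\frac{J}{\sigma-1}
\lesssim\Big(\frac\sigma p\Big)^{n-1}\frac J{p-n}.
\]
The square roots of these bounds form an increasing geometric progression, and
$\sigma<\beta$. Summing them gives \eqref{eq:goal}.

\emph{Case 3: $s>1$.} Here $n+1<q<p<2q$ and $M=p/\beta$. Add to $\varphi$ a small
multiple of a positive smooth convex function that tends to $\infty$ at
$\partial\Omega$. This does not increase $\int\Gamma(g)\varphi^{1-p}$, and it
changes the other integrals arbitrarily little. After normalizing again and
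applying Lemma~\ref{le:sym}, we may assume that $\varphi,g$ are one-variable data
on $(0,L)$ as described there. We rescale $x$ so that $\varphi(1)=1+1/p$, and
subtract a constant so that $\mu_p(g)=0$. Then $Z_q\ge Z_p\ge1/(ne)$, and by
convexity, for $x\ge1$,
\[
\varphi'\ge\frac1p,\qquad\varphi\ge1+\frac xp,\qquad
x\varphi'\ge\varphi-1\ge\frac{\varphi}{p+1}.
\]
Let $T(x)=\int_x^L\varphi(y)^{-q}y^{n-1}dy$. Bound $\varphi$ from below by its
tangent at $x\ge1$ and substitute $y=x+v\varphi(x)/\varphi'(x)$:
\begin{equation}\label{eq:tail}
T(x)\le\frac{x^{n-1}\varphi^{1-q}}{\varphi'}
\int_0^\infty\frac{(1+(p+1)v)^{n-1}}{(1+v)^q}\,dv
\lesssim\frac{x^{n-1}\varphi^{1-q}}{p\,\varphi'} .
\end{equation}
We used that $\int_0^\infty v^j(1+v)^{-q}dv=j!/\prod_{i=1}^{j+1}(q-i)\lesssim p^{-j-1}$
for $j\le n-1$.

Define $x_*\in(1,2]$ by $\varphi(x_*)=1+2/p$. By \eqref{eq:tail} and convexity,
$T(x_*)\lesssim1/(p\varphi'(x_*))\le x_*-1$. For $x>x_*$ we have
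$|g(x)|\le\min_{[1,x_*]}|g|+\int_1^x|g'|$. Consequently
\[
|\mu_q(g)|\lesssim\frac1{Z_q}\int_0^{x_*}|g|\,x^{n-1}dx
+\frac1{Z_q}\int_1^L|g'|\,T\,dx .
\]
Since $\varphi^p\le e^2$ on $(0,x_*)$, the first term is at most
$e^2\mu_p(|g|)\le e^2\sqrt{J/(p-n)}$. By the Cauchy--Schwarz inequality and
\eqref{eq:tail}, the square of the second term is at most
\[
\frac{Z_pJ}{Z_q^2}\int_1^L\frac{T^2\varphi''\varphi^{p-1}}{x^{n-1}}\,dx
\lesssim\frac J{p^2}\int_1^Lx^{n-1}\varphi^{1-\beta}\frac{\varphi''}{\varphi'^2}\,dx
\le\frac Jp\,\sup_{x>0}\frac{x^{n-1}}{(1+x/p)^{\beta-1}} .
\]
By Bernoulli's inequality the supremum is at most
$\big((n-1)p/(\beta-1)\big)^{n-1}\lesssim M^{n-1}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:order}]
If $q<n+1$, then $M\le2$ and Lemma~\ref{le:upper} suffices. Let $q\ge n+1$. On
$I=(0,\infty)$, mollify the corner of $\varphi=1+x+(x-1/\beta)_+$ and take
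$g=\varphi'-\mu_q(\varphi')$, so that $\Gamma(g)=\varphi''$. In the limit, with
$P=\mu_q\{x>1/\beta\}$, we obtain
\[
\Lambda\Big(P^2\int_0^{1/\beta}\varphi^{-p}x^{n-1}
+(1-P)^2\int_{1/\beta}^\infty\varphi^{-p}x^{n-1}\Big)
\le\beta^{1-n}\Big(1+\frac1\beta\Big)^{1-p}.
\]
Note that $Z_q\le(n-1)!/\Pi(q)\lesssim q^{-n}$.

If $\beta\ge p$, then $\beta/2\le q\le\beta$ and
$1-P\ge\beta^{-n}/(neZ_q)\gtrsim1$. For $x\ge1/p$ we have
$\varphi\le1+2x\le(p+2)x$, so the second integral is at least
\[
(p+2)^{1-n}\int_{1/p}^\infty(1+2x)^{n-1-p}dx\gtrsim\frac{p^{1-n}}{p-n}.
\]
Hence $\Lambda\lesssim(p-n)(p/\beta)^{n-1}$.

If $p\ge\beta$, the first integral is at least $p^{-n}/(ne)$, and
\[
P\ge\frac{\beta^{1-n}(1+1/\beta)^{1-q}}{2qZ_q}
\gtrsim\Big(\frac p\beta\Big)^{n-1}\Big(1+\frac1\beta\Big)^{1-q}.
\]
Hence $\Lambda\lesssim p\,(\beta/p)^{n-1}(1+1/\beta)^{\beta-1}
\lesssim(p-n)(\beta/p)^{n-1}$, because $p\ge n+1$.
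\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:range}]
Let $\beta,p>n$ and take regular data. The function
$f_0=\varphi^{-s}/\mu_\beta(\varphi^{-s})$ corresponds to a constant $g$, and by
\eqref{eq:FLM}
\[
\va_{\mu_\beta}(f_0)=\frac{Z_\beta Z_p}{Z_q^2}-1\le R-1 .
\]
The function $f-\mu_\beta(f)f_0$ has mean zero and the same energy $\E$ as $f$, so
the triangle inequality gives \eqref{eq:sqrt}. The constant $\Lambda$ is optimal by
definition. For $\varphi=1+x$ on $I=(0,\infty)$ we have
$Z_\sigma=(n-1)!/\Pi(\sigma)$, so $\va_{\mu_\beta}(f_0)=R-1$ while $\E(f_0)=0$.
Thus $R$ is optimal, and $b\ge a(R-1)$ for every admissible pair. Conversely,
square \eqref{eq:sqrt} and use $(X+Y)^2\le X^2/\lambda+Y^2/(1-\lambda)$ with
$\lambda=a/\Lambda$. This shows that $b=a(R-1)/(1-a/\Lambda)$ is allowed.

Finally, let $\beta,r$ be arbitrary and let $(a,b)$ be admissible with $a>0$.
Lemma~\ref{le:upper} gives $p>n$, and testing with $f_0$ gives
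$Z_\beta Z_p/Z_q^2\le1+b/a$. Suppose that $\beta\le n$. Take $\varphi=x$ on
$I=(1,N)$ and let $N\to\infty$. Then $Z_p$ has a positive limit. If $q>n$, then
$Z_q$ stays bounded and $Z_\beta\to\infty$. If $q\le n$, then $\beta<n$,
$Z_\beta\sim N^{n-\beta}/(n-\beta)$ and $Z_q\le N^{n-q}\log N$, so
$Z_\beta/Z_q^2$ grows at least like $N^{p-n}/\log^2N$. Either case is a
contradiction, so $\beta>n$.
\end{proof}

\section{Further remarks}

If $D^2\varphi\ge CI_n$ with $C>0$, Corollary~\ref{co:BL} gives the weighted
Poincar\'e inequality
\[
\va_{\mu_\beta}(f)\le\frac1{Cn(\beta-n)}\int|\nabla f|^2\varphi\,d\mu_\beta,
\qquad n<\beta\le n+1,
\]
with no upper bound on $D^2\varphi$. It continues the inequality proved
in~\cite{Ng} for $\beta\ge n+1$. For particular potentials, such as $1+|x|^2$,
better constants are known; see~\cite{Hu}.

The full range can also be identified in the concave case.

\begin{proposition}
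Let $\beta>-1$ and $r\in\R$. The inequality of Theorem~\ref{th:concave} holds with
some constants $a>0$ and $b$ in place of its two coefficients, uniformly in
$\Omega,\varphi,f$, if and only if $\beta+2r>1$.
\end{proposition}

\begin{proof}
Put $\bar p=\beta+2r-2$ and $\bar q=\beta+r-1$. Take $\varphi=x_1^k$, $0<k<1$, on
$(1,e^N)\times(0,1)^{n-1}$, and $g=x_1^{-(k\bar p+1)/2}\chi(N^{-1}\log x_1)$. As in
Lemma~\ref{le:upper}, we get $a\le(k\bar p+1)^2/(4k(1-k))$. The infimum over $k$
is $0$ when $\bar p\le-1$.

Let $\bar p>-1$ and normalize $\sup\varphi=1$. By concavity,
$|\{\varphi>\ell\}|\ge(1-\ell)^n|\Omega|$. So for $\sigma>-1$ the average of
$\varphi^\sigma$ over $\Omega$ lies between $1$ and
$n\int_0^1\ell^\sigma(1-\ell)^{n-1}d\ell$. Hence
$\int\varphi^\beta\int\varphi^{\bar p}/(\int\varphi^{\bar q})^2$ is bounded by a
constant $\bar R(n,\beta,r)$. By the Cauchy--Schwarz inequality,
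$(\nu_{\bar q}(g)-\nu_{\bar p}(g))^2\le\bar R\va_{\nu_{\bar p}}(g)$.
Theorem~\ref{th:concave}, with exponent $\bar p$ and $r=t=1$, now gives the
inequality for functions $f$ of mean zero, with $a=(\bar p+1)/(\bar R+1)$. One
passes to general $f$ by subtracting a multiple of $\varphi^{r-1}$, as in the proof
of \eqref{eq:sqrt}.
\end{proof}

In the convex case it remains to find $\Lambda$ exactly outside the region covered
by \eqref{eq:table}, and the least $b$ for every $a$. In that region
$\Lambda=\sup_{t_-<t<t_+}a(t)$. This formula cannot hold everywhere: for fixed
$\beta$ the supremum tends to $-\infty$ as $r\to-\infty$, whereas $\Lambda>0$ by
Theorem~\ref{th:range}. The remaining problem is, however, one-dimensional. Indeed,
under \eqref{eq:range} and for $a\le\beta-2r+1$, Lemma~\ref{le:sym} and
\eqref{eq:dict} show that $(a,b)$ is admissible as soon as \eqref{eq:ab} holds for
one-variable data.

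\begin{thebibliography}{99}

\bibitem{ABJ}
M. Arnaudon, M. Bonnefont and A. Joulin, \emph{Intertwinings and generalized
Brascamp--Lieb inequalities}, Rev. Mat. Iberoam. {\bf 34} (2018) 1021--1054.

\bibitem{BoL}
S. G. Bobkov and M. Ledoux, \emph{Weighted Poincar\'e-type inequalities for Cauchy
and other convex measures}, Ann. Probab. {\bf 37} (2009) 403--427.

\bibitem{Bor}
C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. {\bf 205} (1973)
323--331.

\bibitem{BrL}
H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and
with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976)
366--389.

\bibitem{Co}
D. Cordero-Erausquin, \emph{On Berndtsson's generalization of Pr\'ekopa's theorem},
Math. Z. {\bf 249} (2005) 401--410.

\bibitem{CE}
D. Cordero-Erausquin and A. Eskenazis, \emph{Concavity principles for weighted
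marginals}, arXiv:2506.16941.

\bibitem{FLM}
M. Fradelizi, J. Li and M. Madiman, \emph{Concentration of information content for
convex measures}, Electron. J. Probab. {\bf 25} (2020); arXiv:1512.01490.

\bibitem{Ho}
L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$
operator}, Acta Math. {\bf 113} (1965) 89--152.

\bibitem{Hu}
B. Huguet, \emph{Poincar\'e inequalities and integrated curvature-dimension
criterion for generalised Cauchy and convex measures}, arXiv:2302.02684.

\bibitem{Ko}
A. V. Kolesnikov, \emph{A logarithmic Brascamp--Lieb variance inequality},
arXiv:2610.21669.

\bibitem{KM}
A. V. Kolesnikov and E. Milman, \emph{Brascamp--Lieb-type inequalities on weighted
Riemannian manifolds with boundary}, J. Geom. Anal. {\bf 27} (2017) 1680--1702.

\bibitem{Ng}
V. H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb type and a
local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. {\bf 266}
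(2014) 931--955; arXiv:1302.4589.

\end{thebibliography}
\end{document}
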